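# Exact unitarity and the size of backscattering in quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

The couplings between expanding and contracting solutions of the minisuperspace Wheeler-DeWitt equation are usually dropped in order to obtain a unitary evolution. We show that they can be kept. When the energy obeys an analytic form of the dominant energy condition, the solutions split canonically into two sectors, and each evolves exactly unitarily. The splitting is fixed by local data up to an error $e^{-s/14}$, where $s$ measures the gravitational action in units of $\hbar$. Our constants are the same for all matter models, whatever their interactions and level spacings. When kinetic energy dominates the early universe, the backscattering matrix obeys a thermal bound, $|B_{mn}|\le e^{-\pi(p_m+p_n)/6}$, where the $p_n$ are the initial momenta conjugate to $\ln a$. This bound involves no semiclassical approximation and is optimal. Recollapsing universes are not covered.

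## 1 Introduction

The Wheeler-DeWitt (WDW) equation is of second order in the scale factor $a$. Its current is therefore indefinite, and expanding universes are coupled to contracting ones. Using the double adiabatic treatment of [2], Parentani [1] isolated the two steps that lead from this equation to Schrödinger's. One first discards the couplings, which leaves a unitary evolution in $a$. One then linearizes in the spread of the matter energy. The error of the first step was not bounded, and it was argued that without this step the expanding states no longer form a closed system.

Three questions remain:

1. Does a preferred unitary evolution survive when the couplings are kept?

2. How accurately is it determined at a given $a$, without knowledge of the remote past or future?

3. How large can backscattering be when arbitrarily many matter states interact?

The first question has received partial answers. Unitarity can be maintained perturbatively in Born-Oppenheimer schemes [5]. It can be obtained exactly by constructing an invariant inner product [6] or by group averaging [7], and asymptotic conditions have been used to select a sector [8]. The work closest to ours is that of Embacher [4]. He observed that a solution of an operator Riccati equation, if its hermitian part is positive, produces two unitary sectors. He proposed that a formal iteration selects a preferred solution. He left its existence and positivity open, and suggested that analyticity would play a role.

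Concerning the other two questions, Massar and Parentani [3] estimated by saddle points that backscattering is exponentially small and roughly thermal. They treated multi-step processes only heuristically, and found no unambiguous amplitude in the absence of asymptotic regions. Recent work gives local validity criteria [9] and amplitudes in particular models [10]. Rigorous exponential estimates exist in adiabatic theory [11] and in one-dimensional scattering with one or finitely many channels [12]. They are asymptotic in a small parameter, and their constants depend on the model. The non-asymptotic bounds of [13] concern a single channel and do not capture the exponential suppression.

We shall answer the three questions for ever-expanding universes, under hypotheses (H1) and (H2) of Section 2.

First, we prove that the preferred sectors exist and are unique, and we bound the error of the truncated equation of [1], see eqs. (19)-(22).

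Secondly, we prove that a local iteration reproduces these sectors with exponential accuracy. The backscattering accumulated over the entire future is then exponentially small, see eq. (27). No asymptotic region is needed to state this bound.

Finally, we obtain an optimal operator inequality for the backscattering matrix, eq. (30), which includes all multi-step processes.

These inequalities are non-asymptotic and their constants are pure numbers. They all follow from one fact: the positivity of the energy at complex values of the volume is inherited by the solution of the Riccati equation, to which the Schwarz lemma can then be applied. Our use of a monotonic current is borrowed from Weyl's theory of boundary conditions at infinity [14]. Riccati equations and Wick rotations have also been used to construct Hadamard states [15].

## 2 The adiabatic treatment applied to matter of positive energy

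In the conventions of [1], the WDW equation reads

$$a^{-q}\partial_a\left(a^q\partial_a\Psi\right)+\frac{2a}{G}\,{\cal E}(a)\Psi=0,\qquad {\cal E}(a)=H(a)+\frac{\kappa a+\Lambda a^3}{2G}. \tag{1}$$

Here $H$ is the matter hamiltonian, and $\kappa=1,0,-1$ for open, flat and closed universes. The ordering of [1] is $q=0$, whereas $q=1$ gives $(a\partial_a)^2$. For the moment the matter Hilbert space has an arbitrary finite dimension $\ell$. This truncation is removed near the end of Section 3. For a matrix $F$ we write ${\rm Re}\,F=(F+F^\dagger)/2$, and $\|F\|$ is the operator norm.

Let $u$ be an increasing function of $a$, ranging over $(0,\infty)$, and let a prime denote $\partial_u$. With $\Pi=ia^q\partial_a\Psi$, eq. (1) becomes

$$i\Psi'=Y\Pi,\qquad i\Pi'=N\Psi,\qquad Y=\frac{1}{a^q\,\partial_au},\qquad N=\frac{2a^{q+1}}{G\,\partial_au}\,{\cal E}. \tag{2}$$

When $N>0$ we introduce the momentum operator $P=\sqrt{N/Y}$ and the forward and backward amplitudes

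$$C=\frac{P^{1/2}\Psi+P^{-1/2}\Pi}{\sqrt2},\qquad D=\frac{P^{1/2}\Psi-P^{-1/2}\Pi}{\sqrt2}. \tag{3}$$

They do not depend on the choice of $u$. The conserved current is

$$J=2\,{\rm Re}\,\langle\Psi,\Pi\rangle=\|C\|^2-\|D\|^2 . \tag{4}$$

Setting $L=(P^{1/2})'P^{-1/2}$ and differentiating eq. (3), one finds

$$C'=-ih_0\,C+\Gamma D,\qquad D'=\left[iYP+\tfrac12(L-L^\dagger)\right]D+\Gamma C, \tag{5}$$

$$h_0=YP+\tfrac i2(L-L^\dagger),\qquad \Gamma=\tfrac12(L+L^\dagger)=\tfrac12P^{-1/2}P'P^{-1/2}. \tag{6}$$

For $q=0$, the components of $C$ and $D$ in the eigenbasis of $H(a)$ are the coefficients ${\cal C}_n$ and ${\cal D}_n$ of [1], multiplied by their WKB phases. The first approximation of [1] consists in setting $\Gamma=0$. We call $U_0$ the resulting unitary evolution, generated by $h_0$.

Let $p(u)$ be the lowest eigenvalue of $P$. Our adiabatic parameter is

$$s(u)=u\,Y(u)\,p(u),\qquad \epsilon=1/s. \tag{7}$$

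For $u=a^3$ one has $s=a^2\dot a/3G$, evaluated in the geometry driven by the lowest matter state. We assume that $u$ can be chosen so that:

**(H1)** $Y$ and $N$ are hermitian for real $u$ and holomorphic in the half plane $\Omega=\{{\rm Re}\,u>0\}$, where they satisfy ${\rm Re}\,Y>0$ and ${\rm Re}\,N>0$.

**(H2)** $s(u)\to\infty$ as $u\to\infty$.

Functions obeying (H1) are called positive real in network theory [16]. To see what (H1) means here, consider a finite sum

$${\cal E}(a)=\sum_w a^{-3w}H_w,\qquad H_w\ge0,\qquad \sum_wH_w>0,\qquad -1\le w\le1, \tag{8}$$

in which the $H_w$ need not commute. This includes scalar fields with any non-negative potential, whose kinetic, gradient and potential energies have $w=1,-\frac13,-1$. It also includes radiation, dust, $\kappa\ge0$ and $\Lambda\ge0$. Taking $u=a^3$ gives

$$Y=\tfrac13\,u^{-(q+2)/3},\qquad N=\tfrac{2}{3G}\sum_w u^{(q-1)/3-w}H_w .$$

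Since ${\rm Re}\,u^\gamma>0$ in $\Omega$ for $|\gamma|\le1$, (H1) holds for $q=1$. It also holds for $q=0$ if $w\le\frac23$. (H2) holds as soon as $\sum_{w<1}H_w>0$.

Closed universes with $\Lambda>0$ and the same matter are covered for all $a>\Lambda^{-1/2}$, by taking $u=a^4-\Lambda^{-2}$. Then $Y$ and the matter terms of $N$ are powers of $a^4$ with exponents in $[-1,1]$. The gravitational term of $N$ is proportional to $\Lambda a^2-1$ for $q=1$, and to $\Lambda a-1/a$ for $q=0$. Both have a positive real part when ${\rm Re}\,a^4>\Lambda^{-2}$.

We need three consequences of positivity. Let $F$ be holomorphic in $\Omega$ with ${\rm Re}\,F>0$, and fix $u_0\in\Omega$. Subtract $i\,{\rm Im}\,F(u_0)$ from $F$ and multiply on both sides by $({\rm Re}\,F(u_0))^{-1/2}$. The result $\tilde F$ equals $1$ at $u_0$. Its Cayley transform is a contraction that vanishes at $u_0$, so the Schwarz lemma, applied to matrix elements, gives

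$$\left\|(\tilde F(u)-1)(\tilde F(u)+1)^{-1}\right\|\le\left|\frac{u-u_0}{u+\bar u_0}\right|. \tag{9}$$

Letting $u\to u_0$, we obtain at every point of $\Omega$

$$\left\|({\rm Re}\,F)^{-1/2}F'\,({\rm Re}\,F)^{-1/2}\right\|\le\frac1{{\rm Re}\,u}. \tag{10}$$

Integrating eq. (10) for $\langle\phi,F\phi\rangle$ along a segment issuing from a real $u_0$ gives

$${\rm Re}\,F(u)\ge(1-\rho)\,{\rm Re}\,F(u_0)\qquad\text{for } |u-u_0|\le\rho u_0,\quad\rho<1. \tag{11}$$

If $F$ is hermitian on the real axis, eq. (9) for $\langle\phi,F\phi\rangle$ with $u_0=|u|$ has right-hand side $\tan\frac12|\arg u|$. This implies

$$|\arg\langle\phi,F(u)\phi\rangle|\le|\arg u|. \tag{12}$$

We also need a bound for linear matrix equations. If $A_j={\rm Re}\,Z_j>0$, the solution of $Z_1X+XZ_2=F$ satisfies

$$X=\int_0^\infty e^{-tZ_1}Fe^{-tZ_2}\,dt,\qquad \|X\|\le\tfrac12\left\|A_1^{-1/2}FA_2^{-1/2}\right\|. \tag{13}$$

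Indeed $\partial_t\|e^{-tZ}\phi\|^2=-2\|A^{1/2}e^{-tZ}\phi\|^2$, so that $\int_0^\infty\|A^{1/2}e^{-tZ}\phi\|^2dt=\frac12\|\phi\|^2$. The same holds for $Z^\dagger$, and the Cauchy-Schwarz inequality gives the bound. No spacing between eigenvalues appears in it.

On the real axis eq. (10) reads $\pm uN'\le N$ and $|uY'|\le Y$. For $q=1$ and $u=a^3$, the first inequality says that the pressure is bounded in absolute value by the energy density. Thus (H1) is an analytic strengthening of the dominant energy condition. These inequalities show that $uN$ and $uY$, and hence $s$, are non-decreasing. They also give $\pm(P^2)'\le2P^2/u$. Since the integral in eq. (13) with $Z_1=Z_2=P$ preserves order, $\pm P'\le P/u$, and therefore

$$\|\Gamma\|\le\frac1{2u}. \tag{14}$$

## 3 The complex extension applied to quantum cosmology

**The (preparatory) construction of an expanding sector**

The solutions of eq. (2) are holomorphic in $\Omega$ and form a space of dimension $2\ell$. Off the real axis, $J=2\,{\rm Re}\langle\Psi,\Pi\rangle$ is no longer conserved. Along a path $u(\tau)$,

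$$\frac{dJ}{d\tau}=2\,{\rm Re}\left[-i\frac{du}{d\tau}\left(Y\|\Pi\|^2+\langle\Psi,N\Psi\rangle\right)\right]. \tag{15}$$

By (H1), $J$ increases strictly along upward vertical lines for every non-zero solution. It is also non-decreasing when one moves towards the origin along a ray $\arg u=-\varphi$, with $0<\varphi<\pi/2$. On such a ray $-i\,du/d\tau$ has argument $\pi/2-\varphi$, and eq. (12) makes the right-hand side of eq. (15) non-negative.

Let ${\cal S}_j$ be the $\ell$-dimensional space of solutions for which $\Psi$ vanishes at $u_j=j-ij^2$. Their current vanishes at $u_j$. When $j$ is large, any given $u\in\Omega$ can be reached from $u_j$ by moving first towards the origin and then upwards. Hence $J(u)\ge0$ on ${\cal S}_j$.

The set of $\ell$-dimensional subspaces is compact, so the ${\cal S}_j$ have a limit point ${\cal S}_+$. On ${\cal S}_+$ one has $J\ge0$ throughout $\Omega$. For a non-zero solution the inequality is strict, because $J(u)>J(u-i)$. In particular $\Psi(u)\neq0$. The solutions in ${\cal S}_+$ are thus characterized by $\Pi=Z(u)\Psi$ with $Z$ holomorphic. Using eq. (2),

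$$Z^2=\frac{N-iZ'}{Y},\qquad {\rm Re}\,Z>0\quad\text{in all of }\Omega. \tag{16}$$

Equation (10) therefore applies to the unknown $Z$ itself.

Let $u$ be real, and put $A={\rm Re}\,Z$, $\Delta=Z-P$ and $\delta=\|\Delta\|/p$. Equation (16) gives $Z\Delta+\Delta P=-iZ'/Y$. By eqs. (13) and (10),

$$\|\Delta\|\le\frac{\|A^{-1/2}Z'P^{-1/2}\|}{2Y}\le\frac{\|A^{1/2}P^{-1/2}\|}{2uY}.$$

Since $\|P^{-1/2}AP^{-1/2}\|\le1+\delta$ and $1/uY=\epsilon p$, this becomes

$$\delta\le\frac\epsilon2\sqrt{1+\delta}. \tag{17}$$

For $\epsilon\le1$, eq. (17) forces $\delta\le\frac23$, and then $\delta\le\frac23\epsilon$.

In terms of the amplitudes (3), ${\cal S}_+$ is given by $D=RC$, where

$$R=(1-T)(1+T)^{-1},\qquad T=P^{-1/2}ZP^{-1/2}.$$

From $J>0$ and $\|T-1\|\le\delta$ we conclude that

$$\|R\|<1\ \text{ for all }u>0,\qquad \|R\|\le\frac{\delta}{2-\delta}\le\frac\epsilon2\ \text{ for }\epsilon\le1. \tag{18}$$

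**The (exact) notion of unitary evolution**

Let ${\cal S}_-$ be the orthogonal complement of ${\cal S}_+$ with respect to the current, which is conserved on the real axis. At each real $u$ it is given by $C=R^\dagger D$. Any solution decomposes uniquely as

$$(C,D)=(c_+,Rc_+)+(R^\dagger c_-,c_-).$$

We define

$$\chi_+=(1-R^\dagger R)^{-1/2}(C-R^\dagger D),\qquad \chi_-=(1-RR^\dagger)^{-1/2}(D-RC). \tag{19}$$

Then $\chi_+=Wc_+$ with $W=(1-R^\dagger R)^{1/2}$, and $\chi_-=(1-RR^\dagger)^{1/2}c_-$. The currents of the two components are $\|\chi_+\|^2$ and $-\|\chi_-\|^2$. Each is conserved, because each component is a solution. From eq. (5),

$$i\chi_+'=h\,\chi_+,\qquad h=W(h_0+i\Gamma R)W^{-1}+iW'W^{-1}. \tag{20}$$

The operator $h$ is hermitian, since the norm of every solution of eq. (20) is constant. We call $U$ the evolution it generates.

This algebra is essentially that of [4]. It would apply to any positive sector, for instance to the solutions with $D(u_1)=0$ at some reference point $u_1$. What distinguishes ${\cal S}_+$ is that eq. (18) holds at all $u$ simultaneously. We now show that this makes it unique.

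Write the solutions with $D(u_1)=0$ as $D(u)=R(u;u_1)C(u)$. Take one of them and one solution in ${\cal S}_+$, with the same value $C(u)=c$. Evaluated at $u$, the current of their difference is $-\|(R(u)-R(u;u_1))c\|^2$. Evaluated at $u_1$, it is at least $-\|D(u_1)\|^2$, where $D$ refers to the solution in ${\cal S}_+$. For that solution, with $r_1=\|R(u_1)\|$,

$$\|D(u_1)\|^2\le\frac{r_1^2}{1-r_1^2}\,J\le\frac{r_1^2}{1-r_1^2}\,\|c\|^2 .$$

Therefore

$$\|R(u)-R(u;u_1)\|\le\frac{r_1}{\sqrt{1-r_1^2}}. \tag{21}$$

By (H2) and eq. (18), $R(u)=\lim_{u_1\to\infty}R(u;u_1)$. The same argument applies to any positive sector for which $r_1\to0$. This answers question 1:

*Under (H1) and (H2), there is exactly one $\ell$-dimensional space of solutions with positive current for which $\|R(u)\|\to0$ as $u\to\infty$. For every solution of the WDW equation and all $u>0$, the amplitudes $\chi_+$ and $\chi_-$ evolve independently and unitarily, and $J=\|\chi_+\|^2-\|\chi_-\|^2$.*

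We can now bound the first approximation of [1]. Take a solution in ${\cal S}_+$ with $\|\chi_+\|=1$. Where $\epsilon\le1$, eq. (18) gives

$$\|D\|\le\epsilon/\sqrt3,\qquad \|C-\chi_+\|\le(1-\epsilon^2/4)^{-1/2}-1\le\epsilon^2/6 .$$

Integrating the first of eqs. (5) with the help of eq. (14), we obtain, for $\epsilon(u_0)\le1$ and $u\ge u_0$,

$$\|U(u,u_0)-U_0(u,u_0)\|\le\frac13\left[\epsilon(u_0)^2+\int_{u_0}^u\epsilon(v)\,\frac{dv}{v}\right]. \tag{22}$$

For the matter of eq. (8) with $\kappa\ge0$ and $\Lambda>0$, one has $s\ge\sqrt\Lambda\,a^3/3G$. The integral is then at most $3G/(\sqrt\Lambda\,a_0^3)$, however long the evolution lasts. The second step of [1], which turns $U_0$ into a Schrödinger evolution in the mean geometry, is unchanged.

**The local character of the expanding sector**

Although $R$ is characterized by a condition at infinity, it depends very weakly on the distant future. Consider the following variant of the iteration of [4]:

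$$Z_{-1}=0,\qquad Z_k=\left[\frac{N-iZ_{k-1}'}{Y}\right]^{1/2}, \tag{23}$$

where the square root has its spectrum in the right half plane. Thus $Z_0=P$, and $Z_k(u)$ involves only $Y$, $N$ and their first $k$ derivatives at $u$. Let $T_k$ and $R_k$ be formed from $Z_k$ as $T$ and $R$ were formed from $Z$. We shall show that $Z_k$ is well defined and that

$$\|R-R_k\|\le\epsilon\,(5k\epsilon)^k\qquad\text{when }\epsilon\le\tfrac1{10}\text{ and }5k\epsilon\le1. \tag{24}$$

The case $k=0$ follows from eq. (18), so let $k\ge1$. Fix a real $u_0$, and let $\epsilon$, $p$ and $Y_0$ denote values at $u_0$. Since $\delta\le\frac1{15}$, we have ${\rm Re}\,Z(u_0)\ge\frac{14}{15}p$. In the disc $|u-u_0|\le u_0/3$, eq. (11) then gives

$${\rm Re}\,Z\ge\alpha\equiv\tfrac35\,p,\qquad |Y|\ge\tfrac23Y_0,\qquad {\rm Re}\,u\ge\tfrac23u_0 .$$

By eq. (13), the inverse of the map ${\cal L}X=ZX+XZ$ has norm at most $1/2\alpha$ in this disc. For $\Delta_j=Z_j-Z$, eqs. (16) and (23) give

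$$\Delta_j=X_j-{\cal L}^{-1}(\Delta_j^2),\qquad X_j=-\frac iY\,{\cal L}^{-1}(\Delta_{j-1}'),\qquad \Delta_{-1}=-Z. \tag{25}$$

Suppose that $\|X_j\|\le b\le\frac38\alpha$. The right-hand side of the first equation then maps the ball $\|\Delta_j\|\le\frac43b$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point satisfies ${\rm Re}(Z+\Delta_j)\ge\alpha/2$. It therefore yields the square root required in eq. (23), which is holomorphic in $u$.

For $j=0$, eqs. (13) and (10) give

$$\|X_0\|\le\frac1{2|Y|\,{\rm Re}\,u}\le\frac98\,\epsilon p\le\frac38\,\alpha .$$

Let $e_j$ be the supremum of $\|\Delta_j\|$ in the disc of radius $(1-j/k)u_0/3$. We have just found $e_0\le\frac32\epsilon p$. For $1\le j\le k$, Cauchy's inequality gives, in the $j$-th disc,

$$\|X_j\|\le\frac{3}{2Y_0}\cdot\frac1{2\alpha}\cdot\frac{3k}{u_0}\,e_{j-1}=\frac{15}4\,k\epsilon\,e_{j-1}.$$

Because $5k\epsilon\le1$, induction shows that this never exceeds $\frac98\epsilon p$, and that $e_j\le5k\epsilon\,e_{j-1}$. Hence, at $u_0$,

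$$\|T_k-T\|\le\tfrac32\,\epsilon\,(5k\epsilon)^k,\qquad {\rm Re}\,T\ge\tfrac{14}{15},\qquad {\rm Re}\,T_k\ge\tfrac34 .$$

The identity $R-R_k=2(1+T)^{-1}(T_k-T)(1+T_k)^{-1}$ now gives eq. (24).

Let $R_*(u)$ be $R_k(u)$ with $k$ equal to the integer part of $s(u)/5e$. Then eq. (24) is at most $\epsilon\,e^{1-s/5e}$, so that

$$\|R-R_*\|\le\tfrac13\,e^{-s/14}\qquad\text{for }s\ge10. \tag{26}$$

Consider a solution which is purely expanding at $u_0$ according to this local criterion, that is, $D=R_*C$ with $\|C\|=1$. Assume $s(u_0)\ge10$ and put $b=\frac13e^{-s(u_0)/14}$. For all $u\ge u_0$ we have $\|R\|\le\frac1{20}$ and $\|R-R_*\|\le b$.

Equation (19) at $u_0$ gives $\|\chi_-\|\le1.01\,b$. Then $\|\chi_+\|^2=J+\|\chi_-\|^2\le1+\|\chi_-\|^2$. Both norms are conserved, so $\|C(u)\|\le1.1$ at all later $u$. Finally $\|D-R_*C\|\le\|\chi_-\|+b\|C\|\le3b$. This answers question 2:

*If $s(u_0)\ge10$ and $D(u_0)=R_*(u_0)C(u_0)$, then*

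$$\sup_{u\ge u_0}\|D(u)-R_*(u)C(u)\|\le e^{-s(u_0)/14}\,\|C(u_0)\|. \tag{27}$$

We emphasize that matter may be arbitrarily far from adiabatic. Its levels may cross, and its energy may be widely spread.

**The thermal bound on backscattering**

When kinetic energy dominates at small $a$, the WKB approximation becomes exact there too, and the total backscattering is unambiguous. We take $q=1$ and write eq. (1) as

$$(a\partial_a)^2\Psi+\Big[P_0^2+\sum_i a^{\gamma_i}Q_i\Big]\Psi=0,\qquad 0<\gamma_i\le K, \tag{28}$$

with $P_0>0$, $Q_i\ge0$ and $\sum_iQ_i>0$. A term with equation of state $w$ has $\gamma=3(1-w)$, so $K=6$ is allowed for all the matter of eq. (8). The ordering $q=0$ reduces to this one through $\Psi\to a^{1/2}\Psi$. This replaces $P_0^2$ by $P_0^2-\frac14$, which must then be positive.

With $u=a^{K/2}$ one has $Y=2/Ku$, and $N$ contains only powers of $u$ with exponents in $[-1,1]$. Thus (H1) and (H2) hold, and $\Omega$ is the wedge $|\arg a|<\pi/K$.

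The terms $a^{\gamma_i}Q_i$ are integrable in $\ln a$ as $a\to0$, uniformly in $\arg a$ over the closed wedge. Variation of constants therefore gives

$$\Psi=(2P_0)^{-1/2}\left(a^{-iP_0}c+a^{iP_0}d\right)+o(1),\qquad \Pi=(P_0/2)^{1/2}\left(a^{-iP_0}c-a^{iP_0}d\right)+o(1). \tag{29}$$

The vectors $c$ and $d$ label the solution and do not depend on $\arg a$. On ${\cal S}_+$ they are related by $d=Bc$, which defines the backscattering matrix $B$.

Now let $a\to0$ along the ray $\arg a=-\varphi$. Equation (29) gives

$$J\to\|e^{-\varphi P_0}c\|^2-\|e^{\varphi P_0}Bc\|^2 .$$

We have shown that this is non-negative for every $\varphi<\pi/K$. Letting $\varphi\to\pi/K$ answers question 3:

*For every equation of the form (28),*

$$\left\|\,e^{\pi P_0/K}\,B\,e^{\pi P_0/K}\right\|\le1 . \tag{30}$$

*In particular, if $p_n$ are the eigenvalues of $P_0$, then $|B_{mn}|\le e^{-\pi(p_m+p_n)/K}$.*

This bound does not depend on the $Q_i$, and it holds whether the $p_n$ are large or small.

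To relate it to the quantities of [3], take a universe that is initially expanding, $d=0$. Equation (19), in the limit $a\to0$, gives $\|\chi_-\|=\|(1-BB^\dagger)^{-1/2}Bc\|$. This is also the limit of $\|D\|$ as $a\to\infty$. If $c$ is the $n$-th eigenstate of $P_0$, and $p_0$ is the lowest eigenvalue, then

$$\lim_{a\to\infty}\sum_m|{\cal D}_m|^2\le\frac{e^{-2\pi(p_n+p_0)/K}}{1-e^{-4\pi p_0/K}}. \tag{31}$$

Summing instead over initial states gives the mean number of pairs of universes in third quantization. Hölder's inequality for Schatten norms and eq. (30) give ${\rm Tr}\,(B^\dagger B)^j\le{\rm Tr}\,e^{-4\pi jP_0/K}$ for each $j\ge1$. Hence

$${\rm Tr}\,\frac{B^\dagger B}{1-B^\dagger B}\le\sum_n\frac1{e^{4\pi p_n/K}-1}. \tag{32}$$

The Planck distribution, known from decoupled Bessel-type models [17], is therefore an upper bound on the total for all interacting matter of this class.

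Equation (30) cannot be improved, whatever $P_0$ may be. To prove this, suppose that the sum in eq. (28) consists of a single term $a^KQ_K$, with $Q_K>0$ not necessarily commuting with $P_0$. Then

$$\Psi''+\frac{\Psi'}u+\frac4{K^2}\left(\frac{P_0^2}{u^2}+Q_K\right)\Psi=0 .$$

Take a solution in ${\cal S}_+$. On the line $u=1-i\tau$, $\tau\ge0$, we have ${\rm Re}\,Y\,\|\Pi\|^2=\frac K2\|\Psi'\|^2$ and ${\rm Re}\,N\ge\frac2KQ_K$. Since $J$ stays positive, eq. (15) shows that $\Psi$ and $\Psi'$ are square integrable along this line. The coefficients of the equation are bounded for $|u|\ge1$. By Gronwall's inequality along horizontal segments, $\Psi$ and $\Psi'$ are also square integrable on the line $u=-i\tau$, $\tau\ge1$.

On the ray $u=-i\tau$, both $Y$ and $N$ are anti-hermitian, so $J$ is constant by eq. (15). But $|J|/\tau\le K\|\Psi\|\,\|\Psi'\|$ is integrable at infinity, and so $J=0$. Equation (29) then shows that *$e^{\pi P_0/K}Be^{\pi P_0/K}$ is exactly unitary*. For one channel this is the classical result $|B|=e^{-2\pi p_0/K}$.

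The same example shows that the error in eq. (26) has the correct form. As $a\to0$ in the one-channel case, each $R_k$ tends to zero whereas $|R|\to e^{-\pi s}$. The constant $\frac1{14}$ can therefore not be replaced by any number larger than $\pi$.

**The removal of the truncation**

Let the matter Hilbert space ${\cal F}$ now be separable, and let $N(u)$ be given by sesquilinear forms $\mathfrak n_u$ on a fixed dense domain ${\cal V}$. We assume that $\mathfrak n_u(\phi,\phi)$ is positive real for each $\phi\ne0$, and that for real $u$ the form is closed with a strictly positive lower bound. We define $p(u)$ as the bottom of the spectrum of $P$, and we assume (H2). The spectrum need not be discrete. By eq. (10), the norms defined by $\mathfrak n_u$ for different real $u$ are equivalent.

Let ${\cal F}_M\subset{\cal V}$ be increasing finite-dimensional subspaces whose union is dense in ${\cal V}$. The restricted forms obey (H1) and (H2), with $\epsilon_M\le\epsilon$.

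We use the following standard facts about wave equations with a $C^1$ family of coercive hermitian forms [18]. For data in ${\cal V}\times{\cal F}$, eq. (2) has a unique solution that is continuous in this space. Its energy $E=\mathfrak n_u(\Psi,\Psi)+Y\|\Pi\|^2$ satisfies

$$E'=\mathfrak n_u'(\Psi,\Psi)+Y'\|\Pi\|^2 .$$

If the data lie in some ${\cal F}_M\times{\cal F}_M$, the truncated solutions converge weakly to this solution.

The convergence is in fact strong. For $u>u_0$, eq. (10) shows that $E(u_0)/u_0$ equals $E(u)/u$ plus the integral of a non-negative form. Both terms are weakly lower semicontinuous, and their sum is the same for the truncated solutions and for the limit. Hence $E_M(u)\to E(u)$. For $u<u_0$ one argues in the same way with $uE$.

The Galerkin inverses $P_M^{-2}$, extended by zero, converge strongly to $P^{-2}$, and so do their positive powers. It follows that $P_M\Psi_M$ converges weakly to $P\Psi$, and then strongly because the norms converge. Thus $C_M=P_M^{-1/2}(P_M\Psi_M+\Pi_M)/\sqrt2$ converges to $C$, and likewise $D_M\to D$.

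Let ${\cal T}_M$ be the propagator of $(C_M,D_M)$, extended by the identity outside ${\cal F}_M\oplus{\cal F}_M$. By eq. (14) these propagators are uniformly bounded on bounded ranges of $\ln u$. They converge on a dense set of data, hence strongly. Their adjoints converge too, since conservation of $J$ expresses ${\cal T}_M^\dagger$ in terms of ${\cal T}_M^{-1}$.

Conservation of $J$ also shows that the $CC$ block of ${\cal T}_M$ has an inverse of norm at most one. The operator $R_M(u;u_1)$ is the $DC$ block multiplied by this inverse, so it converges strongly together with its adjoint. Equations (18) and (21) are uniform in $M$, so the limits $M\to\infty$ and $u_1\to\infty$ can be exchanged. Thus $R_M(u)$ and $R_M^\dagger(u)$ converge strongly, and $R(u)=\lim_{u_1\to\infty}R(u;u_1)$ in norm.

Moreover $\|R_M(u)\|$ stays away from one. Indeed, choose $u_1\ge u$ with $\epsilon(u_1)\le1$. On ${\cal S}_+$, eqs. (14) and (18) give

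$$J\ge\tfrac34\,\|C(u_1)\|^2\ge\frac{3u}{8u_1}\,\|C(u)\|^2 .$$

Consequently the maps (19) converge strongly, as do $U_M(u,u_0)$ and its inverse $U_M(u_0,u)$.

*The existence and uniqueness of the sectors, the unitarity of their evolution, and eq. (18) therefore hold without truncation, and the limit does not depend on the choice of the ${\cal F}_M$.*

Equations (22), (24) and (26) are uniform in $M$, so they hold for all weak limit points of $U_0$ and $R_k$. Equation (30) holds in every truncation. We have not studied the convergence of $B$ itself.

**The difficulties that remain**

Our results have the following limitations.

1. Recollapsing universes violate our hypotheses. At a turning point the two directions of motion mix at order one, and we make no claim about this case.

2. Negative contributions to the energy, such as negative potentials or vacuum subtractions, are allowed only as long as the total $N$ obeys (H1). Because (H1) involves complex volumes, it does not follow from the dominant energy condition on the real axis.

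3. The best exponent in eq. (26) lies between $\frac1{14}$ and $\pi$. We have not determined it.

4. The splitting does not tell us which solution describes our universe. Nor does it decide whether one should keep one sector, keep both, or third quantize. It does provide a preferred vacuum for the last option.

**Conclusions**

Two difficulties were raised in [1]. The first was that $\sum_n|{\cal C}_n|^2$ is not conserved. The second was that the evolution of the ${\cal C}_n$ depends on the unknown values of the ${\cal D}_n$. Under (H1) and (H2), both disappear when $C$ is replaced by $\chi_+$. The norm of $\chi_+$ is exactly conserved, and its evolution does not involve $\chi_-$. The WDW equation need not be modified, and probabilities are still computed from the current.

What remains of backscattering is an exponentially small mismatch between the exact sectors and their local description. It is bounded by eq. (27) in general, and by the optimal inequality (30) when the expansion starts from a kinetic era. Neither bound depends on the number of matter states or on the strength of their interactions.

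## References

[1] R. Parentani, *The notions of time and evolution in quantum cosmology*, gr-qc/9710130.

[2] S. Massar and R. Parentani, Nucl. Phys. B 513 (1998) 375.

[3] S. Massar and R. Parentani, *Unitary and non-unitary evolution in quantum cosmology*, gr-qc/9812045.

[4] F. Embacher, *Decomposition and unitarity in quantum cosmology*, gr-qc/9611006; see also gr-qc/9611055 and gr-qc/9605021.

[5] C. Bertoni, F. Finelli and G. Venturi, Class. Quantum Grav. 13 (1996) 2375; L. Chataignier and M. Krämer, Phys. Rev. D 103 (2021) 066005.

[6] A. Mostafazadeh, gr-qc/0205049.

[7] L. Chataignier and A. R. H. Smith, *Interacting quantum reference frames*, arXiv:2610.28732.

[8] A. Vilenkin, Phys. Rev. D 37 (1988) 888; A. Higuchi and R. M. Wald, Phys. Rev. D 51 (1995) 544.

[9] G. Rosati and S. L. Cacciatori, *Validity domains for semiclassical time in quantum cosmology*, arXiv:2610.37696.

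[10] S. Lo Franco and G. Montani, arXiv:2603.06481 and arXiv:2612.44941.

[11] A. Joye, H. Kunz and C.-E. Pfister, Ann. Phys. 208 (1991) 299; G. Nenciu, Commun. Math. Phys. 152 (1993) 479.

[12] Ph. A. Martin and G. Nenciu, Rev. Math. Phys. 7 (1995) 193; A. Joye, SIAM J. Math. Anal. 28 (1997) 669; V. Betz, A. Joye and S. Teufel, arXiv:0804.3717.

[13] M. Visser, Phys. Rev. A 59 (1999) 427; P. Boonserm and M. Visser, arXiv:0801.0610.

[14] H. Weyl, Math. Ann. 68 (1910) 220; A. R. Sims, J. Math. Mech. 6 (1957) 247.

[15] C. Gérard and M. Wrochna, Commun. Math. Phys. 325 (2014) 713 and 366 (2019) 29.

[16] O. Brune, J. Math. and Phys. 10 (1931) 191.

[17] A. Hosoya and M. Morikawa, Phys. Rev. D 39 (1989) 1123.

[18] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer (1972), Chapter 3, Section 8.
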